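\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\theoremstyle{plain}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Smoothing convex functions on manifolds]{Smooth approximation of convex functions on generic and on negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem, going back to Greene and Wu, of deciding on which Riemannian manifolds convex functions can be approximated by smooth convex functions. We prove that on every manifold, and in every conformal class, a generic complete metric has the following properties: all convex functions are locally uniform limits of $C^\infty$ convex functions, all convex exhaustions are $C^0$-fine limits of such functions, and all convex bodies are limits of smooth strongly convex bodies. No curvature assumption is made. For uniform approximation on the whole manifold we give an exact characterization in negative curvature: every convex function is a uniform limit of $C^k$ convex functions if and only if every Busemann function is of class $C^k$. Consequently $C^2$ approximation is always possible in negative curvature, and $C^\infty$ approximation is possible on covers of closed negatively curved manifolds. On the other hand, $C^3$ approximation can fail on a Cartan--Hadamard surface with curvature arbitrarily close to $-1$, and real analytic approximation fails on hyperbolic space.
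\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $M$ is a connected manifold without boundary, of finite dimension $d\geq 2$, and Riemannian metrics are of class $C^\infty$. A function on $M$ is convex if its restriction to each geodesic is convex. The convex functions of geometric interest are usually built from distances and are seldom smooth, so one would like to smooth them without losing convexity.

On $\R^d$ convolution does this on compact sets, because translations send lines to lines. On a curved manifold convolution produces a small negative error in the Hessian, and something must absorb it.

\begin{definition}
A function $f$ is \emph{strongly convex} if near each point it is the sum of a convex function and a $C^2$ function with positive definite Hessian.
\end{definition}

Greene and Wu \cite{GW1}, \cite{GW2} proved the following.

\medskip
\noindent{\bf (GW)} {\em If $f$ is strongly convex on a Riemannian manifold, not necessarily complete, and $\eps>0$, then there is a $C^\infty$ function $h$ with $\Hess h>0$ and $|h-f|\leq\eps$.}
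\medskip

Smith \cite{Smith} showed that smooth convex approximation can fail for functions which are merely convex, even on flat manifolds. Azagra \cite{Azagra} proved that there is no such difficulty on an open convex subset of $\R^d$, where every convex function is a uniform limit of real analytic convex functions. Building on \cite{AF}, he also obtained uniform approximation by $C^1$ convex functions on Cartan--Hadamard manifolds, and suggested that $C^\infty$ approximation should hold there too. He pointed out that no characterization was available of the manifolds on which convex functions can be smoothed.

These positive results all depend on strong convexity or on a sign of the curvature. Our first theorem needs neither. Let $\G$ denote either the space of all complete metrics on $M$, or the space of complete metrics in a fixed conformal class. We give $\G$ the Whitney $C^\infty$ topology. A basic neighbourhood of $g$ consists of the $g'$ with $|\nabla^i(g'-g)|<e$ for $0\leq i\leq k$, where $k$ is an integer and $e:M\to(0,\infty)$ is continuous. Completeness is an open condition, and $\G$ is a Baire space \cite[Chapter 2, \S4]{Hirsch}.

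\begin{theorem}\label{generic}
There is a dense $G_\delta$ subset $\mathcal R$ of $\G$ such that the following hold for every $g\in\mathcal R$ and every $g$-convex function $f:M\to\R$.
\begin{enumerate}
\item There are $C^\infty$ $g$-convex functions on $M$ which converge to $f$ uniformly on compact sets.
\item If the sets $\{f\leq c\}$ are compact, then for every continuous $\eps:M\to(0,\infty)$ there is a $C^\infty$ $g$-convex function $h$ with $|h-f|\leq\eps$ on $M$.
\end{enumerate}
\end{theorem}

The set $\mathcal R$ does not depend on $f$, and the approximations are convex for the same metric as $f$. In particular, a generic complete manifold which has a convex exhaustion has a smooth one. Convex sets in generic manifolds are subject to strong restrictions \cite{LP}, so one might suspect that the theorem holds for lack of convex functions. This is not so. The proof shows that every complete metric with a nonconstant convex function lies in the closure of an open set of such metrics.

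The same method applies to sets, and then it has content for closed manifolds as well. By a \emph{convex body} we mean a compact set $C$, with $\emptyset\neq C\neq M$, which is the closure of its interior and contains the shortest geodesic between any two sufficiently close points of $C$. We call it \emph{smooth and strongly convex} if $\partial C$ is a $C^\infty$ hypersurface with positive definite second fundamental form. The smoothing of locally convex sets was studied by Bangert \cite{Bangert}.

\begin{theorem}\label{bodies}
For every $g$ in a dense $G_\delta$ subset of $\G$ and every convex body $C$ of $(M,g)$, there are smooth strongly convex bodies $D_n$ of $(M,g)$ such that $D_n\to C$ and $\partial D_n\to\partial C$ in the Hausdorff distance.
\end{theorem}

Uniform approximation of an arbitrary convex function on all of $M$ meets a further obstruction, which comes from infinity. In negative curvature we identify it completely. Let $M$ be complete and of nonpositive curvature. We call $b:M\to\R$ a \emph{Busemann function of $M$} if its lift to the universal cover is, up to an additive constant,
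\[
b_\sigma(x)=\lim_{t\to\infty}\big(d(x,\sigma(t))-t\big)
\]
for some unit speed ray $\sigma$. An open set $U\subseteq M$ is \emph{totally convex} if it contains every geodesic segment with endpoints in $U$. For simply connected $M$ this is ordinary convexity.

\begin{theorem}\label{negative}
Let $M$ be a complete manifold with sectional curvature $K<0$, and let $k\in\{1,2,\dots,\infty\}$. The following are equivalent.
\begin{enumerate}
\item For every open totally convex $U\subseteq M$, every convex $f:U\to\R$ and every $\eps>0$, there is a $C^k$ convex $h:U\to\R$ with $f-\eps\leq h\leq f$.
\item Every Lipschitz convex function on $M$ has a $C^k$ convex minorant.
\item Every Busemann function of $M$ is of class $C^k$.
\end{enumerate}
\end{theorem}

The curvature may tend to $0$ or to $-\infty$, and no growth condition is imposed on $f$.

\begin{corollary}\label{cor}
Let $M$ be complete with $K<0$. Then statement $(1)$ of Theorem \ref{negative} holds with $k=2$. It holds with $k=\infty$ if $M$ is a Riemannian cover of a closed manifold, if $M$ is locally symmetric, or if $M$ contains a closed geodesic. For functions $f$ which are bounded below it always holds with $k=\infty$.
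\end{corollary}

Both orders of smoothness are optimal. Example \ref{notC3} is a Cartan--Hadamard surface, with curvature as close to $-1$ as we wish, carrying a convex function with no $C^3$ convex minorant. Thus the $C^\infty$ approximation expected in \cite{Azagra} fails in general. Example \ref{notanalytic} shows that real analytic approximation fails on hyperbolic space.

We do not obtain a characterization valid for every metric. In particular Theorem \ref{negative} does not cover symmetric spaces of higher rank, and we do not know whether, for generic metrics, all convex functions which are bounded below can be smoothed uniformly.

\section{Preliminaries}

A convex function $f$ is locally Lipschitz. Its subdifferential $\partial f(x)$ is the set of $\zeta\in T_xM$ such that
\begin{equation}\label{sub}
f(\exp_xv)\geq f(x)+\langle\zeta,v\rangle
\end{equation}
for all small $v$. If $M$ is complete and $f$ is defined on $M$, then \eqref{sub} holds for all $v$. The sets $\partial f(x)$ are nonempty and locally uniformly bounded, and their union is closed in $TM$.

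For a continuous function $\varphi$ and $v\in T_xM$ we write
\[
D^2_-\varphi(v)=\liminf_{t\to0}\frac{\varphi(\exp_xtv)+\varphi(\exp_x(-tv))-2\varphi(x)}{t^2}.
\]
If $a$ is $C^2$, $a\leq\varphi$ near $x$ and $a(x)=\varphi(x)$, then $D^2_-\varphi(v)\geq\Hess a(v,v)$.

\begin{lemma}\label{criterion}
If $\varphi$ is continuous and $D^2_-\varphi(v)\geq\kappa|v|^2$ for some $\kappa>0$ and all vectors $v$ based near $p$, then $\varphi$ is strongly convex near $p$.
\end{lemma}
\begin{proof}
For small $\tau>0$ we have $D^2_-(\varphi-\tau d(p,\cdot)^2)\geq0$ near $p$. A continuous function of one variable with nonnegative lower symmetric second derivative is convex, so $\varphi-\tau d(p,\cdot)^2$ is convex near $p$.
\end{proof}

We will also use the smooth maxima of \cite[Lemma 1]{Azagra}. For $\eta>0$, $M_\eta:\R^2\to\R$ is a $C^\infty$ convex function, nondecreasing in each variable, such that
\[
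\max\{a,b\}\leq M_\eta(a,b)\leq\max\{a,b\}+\eta/2,
\]
with equality on the left when $|a-b|\geq\eta$. Hence $M_\eta(f_1,f_2)$ is convex whenever $f_1$ and $f_2$ are.

\section{A conformal perturbation technique}

The proof of Theorem \ref{generic} has two steps. We first show that a given convex function can be smoothed after a small conformal change of the metric, in a way which survives further small changes. We then use a category argument to dispense with the change of metric. The first step rests on the following computation.

\begin{lemma}\label{conformal}
Let $\tilde g=e^{2u}g$, $\delta>0$ and $\chi(t)=(e^{\delta t}-1)/\delta$. Let $a$ be $C^2$ near $x$, with $g$-gradient $\zeta$ at $x$ and $\Hess_ga\geq-\beta g$ at $x$. Then, at $x$,
\[
\Hess_{\tilde g}(\chi\circ a)\geq e^{\delta a}\big(du(\zeta)-\delta^{-1}|du|_g^2-\beta\big)g.
\]
\end{lemma}
\begin{proof}
The formula for the Levi-Civita connection of $\tilde g$ gives
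\[
\Hess_{\tilde g}a(v,v)=\Hess_ga(v,v)-2\,du(v)\,da(v)+du(\zeta)|v|_g^2 .
\]
Moreover $\Hess_{\tilde g}(\chi\circ a)=e^{\delta a}(\Hess_{\tilde g}a+\delta\,da\otimes da)$, and
$\delta\,da(v)^2-2\,du(v)\,da(v)\geq-\delta^{-1}du(v)^2$.
\end{proof}

We therefore need a smooth $u$ which increases in the direction of all subgradients of $f$. It will be obtained from a distance function, by the kind of smoothing that is customary in the critical point theory of such functions.

\begin{lemma}\label{distance}
Let $(M,g)$ be complete, $P\subset M$ a nonempty finite set, and $r=\dist(\cdot,P)$. Let $N\subset TM$ contain no vector based in $P$, and assume that the part of $N$ over each compact set is compact. Suppose that $\langle\zeta,\gamma'(r(x))\rangle>0$ whenever $\zeta\in N\cap T_xM$ and $\gamma$ is a unit speed shortest geodesic from $P$ to $x$. Then there is $\rho\in C^\infty(M)$ with $|\rho-r|\leq1$ and $d\rho(\zeta)>0$ for all $\zeta\in N$.
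\end{lemma}
\begin{proof}
Each $x_0\in M$ has a coordinate ball $B$ and a constant $m>0$ with the following property, where tangent spaces are identified by means of the chart: $dr_y(\zeta)\geq m$ for every point $y\in B$ at which $r$ is differentiable and every $\zeta\in N$ based at any point of $B$. Indeed, otherwise we could pass to the limit along shrinking balls. We would obtain $\zeta\in N\cap T_{x_0}M$, so that $x_0\notin P$, and a limit $w$ of gradients of $r$ with $\langle\zeta,w\rangle\leq0$. But $w$ is the final velocity of a shortest geodesic from $P$ to $x_0$, which contradicts the hypothesis.

On a smaller ball the Euclidean mollifications of $r$ converge uniformly to $r$, and their differentials are at least $m$ on $N$. Take a locally finite partition of unity $(\theta_i)_{i\geq1}$ with compact supports in such smaller balls. Let $m_i$ be the corresponding constants and put $\mu=\sum_i\theta_im_i>0$. Choose mollifications $\rho_i$ so close to $r$ that, for $x$ in the support of $\theta_i$ and $\zeta\in N\cap T_xM$,
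\[
|\rho_i(x)-r(x)|\leq1,\qquad |(\rho_i(x)-r(x))\,d\theta_i(\zeta)|\leq2^{-i-1}\mu(x).
\]
Since $\sum_id\theta_i=0$, the function $\rho=\sum_i\theta_i\rho_i$ satisfies
\[
d\rho(\zeta)=\sum_i\theta_i\,d\rho_i(\zeta)+\sum_i(\rho_i-r)\,d\theta_i(\zeta)\geq\mu(x)/2. \qedhere
\]
\end{proof}

Convexity is not preserved by small changes of the metric. Strong convexity is, but it cannot be achieved in general, since every convex function is constant along a closed geodesic. The following class lies between the two.

\begin{definition}
A function $w:M\to\R$ is \emph{$g$-admissible} if there are $c\in\R$, an open set $V\subseteq M$ and $h\in C^\infty(V)$ with $\Hess_gh>0$, such that the set $F=\{x\in V:h(x)\geq c\}$ is closed in $M$, $w=h$ on $F$, and $w=c$ on $M\setminus F$.
\end{definition}

\begin{lemma}\label{admissible}
Let $w$ be $g$-admissible. Then $w$ is a uniform limit of $C^\infty$ $g$-convex functions on $M$, and $w$ is $g'$-admissible for all $g'$ in a Whitney neighbourhood of $g$.
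\end{lemma}
\begin{proof}
The function $M_\eta(h,c+\eta)$ is smooth and convex on $V$, and equals $c+\eta$ on $V\setminus F$. Since $F$ is closed, extending it by this constant gives a smooth convex function on $M$, which is within $2\eta$ of $w$.

The difference $\Hess_{g'}h-\Hess_gh$ is the contraction of $dh$ with the difference of the two connections. As $F$ is closed, it follows that $\Hess_{g'}h>0$ on $F$ for all $g'$ in a Whitney $C^1$ neighbourhood of $g$. For such $g'$ we replace $V$ by the open set $\{\Hess_{g'}h>0\}$, which contains $F$.
\end{proof}

\begin{proposition}\label{perturb}
Let $g$ be complete, $f:M\to\R$ $g$-convex, $L\subseteq M$ compact and nonempty, and $\eps>0$. Every Whitney neighbourhood $\mathcal U$ of $0$ in $C^\infty(M)$ contains a function $u$ for which there is an $e^{2u}g$-admissible $w$ with $|w-f|<\eps$ on $L$.
\end{proposition}
\begin{proof}
Let $p$ minimize $f$ on $L$, and put $c_0=f(p)+\eps/4$ and $f_0=\max\{f,c_0\}$. Choose $\delta>0$ so small that $\chi(t)=(e^{\delta t}-1)/\delta$ satisfies
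\begin{equation}\label{close}
|\chi\circ f_0-f|\leq\eps/2\quad\text{on }L.
\end{equation}
Let $A=\{f\geq c_0\}$ and $N=\bigcup_{x\in A}\partial f(x)$. Suppose that $x\in A$, $\zeta\in\partial f(x)$, and $\gamma$ is a unit speed shortest geodesic from $p$ to $x$, of length $r$. Then \eqref{sub} gives
\[
r\langle\zeta,\gamma'(r)\rangle\geq f(x)-f(p)>0.
\]
So Lemma \ref{distance} applies with $P=\{p\}$. The resulting function $\rho$ has compact sublevel sets, and
\[
m(x)=\min\{d\rho(\zeta):\zeta\in\partial f(x)\}
\]
has a positive lower bound on each compact subset of $A$.

Fix $\psi\in C^\infty(\R)$ with $\psi=0$ on $[0,\infty)$ and $\psi'<0$ on $(-\infty,0)$. For numbers $\tau_j>0$ set
\[
u=-\sum_{j\geq1}\tau_j\psi(\rho-j),\qquad \varphi=-\sum_{j\geq1}\tau_j\psi'(\rho-j).
\]
Every term has compact support. By taking each $\tau_j$ small enough we can therefore arrange that both series converge with all their derivatives, that $u\in\mathcal U$, and that
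\[
\delta^{-1}\varphi\,|d\rho|^2\leq m/2\quad\text{on }A.
\]
Note that $du=\varphi\,d\rho$ and that $\varphi>0$ everywhere. Put $\tilde g=e^{2u}g$.

Given $x\in A$, choose $\zeta\in\partial f(x)$ and define $a(y)=f(x)+\langle\zeta,\exp_x^{-1}y\rangle$ near $x$, using the metric $g$. Then $a\leq f$ with equality at $x$, the gradient of $a$ at $x$ is $\zeta$, and $\Hess_ga=0$ at $x$. Computing $D^2_-$ along the geodesics of $\tilde g$, we obtain from Lemma \ref{conformal} that
\[
D^2_-(\chi\circ f)(v)\geq\tfrac12e^{\delta f(x)}\varphi(x)\,m(x)\,|v|_g^2,\qquad v\in T_xM.
\]
By Lemma \ref{criterion}, $\chi\circ f$ is strongly convex for $\tilde g$ on $V=\{f>c_0\}$.

Let $\eta=\eps/8$. By (GW), applied on each component of $V$, there is $h\in C^\infty(V)$ with $\Hess_{\tilde g}h>0$ and $|h-\chi\circ f|\leq\eta$. Put $c=\chi(c_0)+2\eta$. The set $F=\{x\in V:h(x)\geq c\}$ is contained in $\{\chi\circ f\geq\chi(c_0)+\eta\}$, which is a closed subset of $M$ lying in $V$. Hence $F$ is closed in $M$, and these data define a $\tilde g$-admissible function $w$. We have $|w-\chi\circ f_0|\leq2\eta$ on $M$, and \eqref{close} completes the proof.
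\end{proof}

\section{Generic metrics: proof of Theorem \ref{generic}}

The category argument below is the one behind Fort's theorem on semicontinuous set-valued maps \cite{Fort}. Let $(O_i)$ be a countable base for the topology of uniform convergence on compact sets in $C(M)$. This topology does not depend on the metric. Put
\[
\mathcal A_i=\{g\in\G: O_i\text{ contains a $g$-admissible function}\}.
\]
By Lemma \ref{admissible} each $\mathcal A_i$ is open, so its boundary is closed and nowhere dense. Hence
\[
\mathcal R=\G\setminus\bigcup_i\partial\mathcal A_i
\]
is a dense $G_\delta$ set.

Let $g\in\mathcal R$, let $f$ be $g$-convex, and suppose that $f\in O_i$. Proposition \ref{perturb} shows that $g$ lies in the closure of $\mathcal A_i$. This holds for both choices of $\G$, because the perturbation is conformal. Since $g\notin\partial\mathcal A_i$, we have $g\in\mathcal A_i$. Thus $O_i$ contains a $g$-admissible function, and by Lemma \ref{admissible} it contains a $C^\infty$ $g$-convex function. This proves (1).

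The passage from (1) to (2) is indicated in \cite[Remark 2]{Azagra}, and we include a short proof. We may assume that $\min f=0$ and $\eps\leq1$. For $j\geq1$ let
\[
e_j=\min_{\{f\leq j+1\}}\eps,\qquad \eta_j=2^{-j-2}e_j,\qquad L_j(t)=t+\sum_{i\geq j}\eta_i(i-t).
\]
The sequence $(\eta_j)$ decreases, each $L_j$ is affine and increasing, and $L_{j+1}(t)-L_j(t)=\eta_j(t-j)$. By (1) there are $C^\infty$ convex functions $h_j$ with $|h_j-L_j\circ f|\leq\eta_j/8$ on $\{f\leq j+1\}$. Define
\[
h=h_1\ \text{ on }\{f\leq\tfrac12\},\qquad h=M_{\eta_j/8}(h_j,h_{j+1})\ \text{ on }\{|f-j|\leq\tfrac12\}.
\]
On $\{f=j\pm\frac12\}$ we have $\pm(h_{j+1}-h_j)\geq\eta_j/4$. So the $j$-th smooth maximum equals $h_{j+1}$ near $\{f=j+\frac12\}$ and equals $h_j$ near $\{f=j-\frac12\}$. It follows that $h$ is well defined, smooth and convex.

On $\{|f-j|\leq\frac12\}$ both $L_j\circ f$ and $L_{j+1}\circ f$ differ from $f$ by at most $\sum_{i\geq j}i\eta_i\leq e_j/2$. Therefore $|h-f|\leq e_j/2+\eta_j/4\leq\eps$ there. The same estimate with $j=1$ holds on $\{f\leq\frac12\}$. \qed

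\section{Uniform approximation in negative curvature}

We begin with the obstruction, which is present whenever $K\leq0$.

\begin{lemma}\label{rigid}
Let $b$ be a Busemann function on a Cartan--Hadamard manifold. If $h$ is convex and $h\leq b$, then $h-b$ is constant.
\end{lemma}
\begin{proof}
Along any unit speed geodesic, $h$ is convex and bounded above by $|t|$ plus a constant. Hence $h$ is $1$-Lipschitz. Through each point $x$ there passes a complete unit speed geodesic $\gamma$ with $\gamma(0)=x$ and $b(\gamma(t))=b(x)+t$. The function $h(\gamma(t))-t$ is convex and bounded above on $\R$, so it is constant. Consequently
\[
h(x)+1-d(\cdot,\gamma(1))\leq h\leq h(x)-1+d(\cdot,\gamma(-1)),
\]
with equality at $x$. Thus $h$ is differentiable at $x$ with gradient $\gamma'(0)$. The same holds for $b$, so $d(h-b)=0$ everywhere.
\end{proof}

Applied in the universal cover, this gives $(2)\Rightarrow(3)$ in Theorem \ref{negative}. The implication $(1)\Rightarrow(2)$ is obvious. The remaining implication will follow from the next result, which says that a convex function can be made strongly convex except where it touches one very special minorant.

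\begin{proposition}\label{structure}
Let $M$ be complete with $K<0$, let $U\subseteq M$ be nonempty, open and totally convex, and let $f:U\to\R$ be convex. There is a relatively closed set $Z\subseteq U$ with the following properties.
\begin{enumerate}
\item For every $\eps>0$ there is a convex $f_*:U\to\R$ with $f-\eps\leq f_*\leq f$ which is strongly convex on $U\setminus Z$.
\item If $Z\neq\emptyset$, there is a function $\ell$, which is either constant or a positive multiple of a Busemann function of $M$, such that $\ell\leq f$ on $U$ and $\ell=f$ on $Z$. If $f$ is bounded below, then $\ell$ is constant.
\end{enumerate}
\end{proposition}

The gain of convexity in Claim \ref{gain} below is the counterpart for functions of the strict convexity of parallel sets in negative curvature, which was used for smoothing by Parkkonen and Paulin \cite{PP}. The set $Z$, and the summation in the last step, are modelled on the cores of pluripotential theory \cite{HST}.

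\begin{proof}
Let $X$ be the universal cover of $M$. The preimage $\tilde U$ of $U$ is convex. Extend the lift of $f$ by $+\infty$ outside $\tilde U$, and let $F$ be the lower semicontinuous envelope of this extension. Then $F$ is convex, is invariant under deck transformations, and agrees with the lift of $f$ on $\tilde U$. For $\lambda>0$ consider the Moreau envelope
\[
F_\lambda(x)=\inf_{y\in X}\Big\{F(y)+\frac1{2\lambda}d(x,y)^2\Big\}.
\]
We use the following standard facts; see \cite{AF} and \cite[\S2.2]{Bacak}. The infimum is attained at a unique point $J_\lambda x$, which depends continuously on $x$. The function $F_\lambda$ is convex and $C^1$, and
\[
\nabla F_\lambda(x)=-\lambda^{-1}\exp_x^{-1}(J_\lambda x).
\]
Finally $F_\lambda\leq F$, and $F_\lambda\to F$ pointwise as $\lambda\to0$. By invariance $F_\lambda$ descends to a function $f_\lambda$ on $M$. We define
\[
Z=\{x\in U:\nabla f_\lambda(x)\text{ does not depend on }\lambda\},
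\]
which is closed in $U$.

\begin{claim}\label{gain}
There is a continuous function $Q_\lambda\geq0$ on $TM$ such that $D^2_-f_\lambda\geq Q_\lambda$, and $Q_\lambda(v)=0$ only if $v$ and $\nabla f_\lambda$ are linearly dependent.
\end{claim}

We work in $X$; the construction is invariant under deck transformations. The function $E(x,y)=\frac12d(x,y)^2$ is smooth on $X\times X$. By the second variation formula, its Hessian in the direction $(v,w)$ equals
\[
\int_0^1\big(|Y'|^2-\langle R(Y,c')c',Y\rangle\big)\,dt,
\]
where $c:[0,1]\to X$ is the geodesic from $x$ to $y$ and $Y$ is the Jacobi field with $Y(0)=v$ and $Y(1)=w$. This quadratic form is nonnegative, and it is positive definite on the subspace $v=0$. So its minimum over $w$ is attained and is a continuous function $q(x,y,v)$. If $q(x,y,v)=0$, the curvature term vanishes identically for the minimizing field. Since $K<0$, the vectors $v$ and $c'(0)$ are then linearly dependent. Set $Q_\lambda(v)=\lambda^{-1}q(x,J_\lambda x,v)$ for $v\in T_xX$.

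Let $\alpha(\tau)=\exp_x\tau v$. Given $t>0$, let $\beta:[-t,t]\to X$ be the geodesic with $\beta(\pm t)=J_\lambda\alpha(\pm t)$, and put $e(\tau)=E(\alpha(\tau),\beta(\tau))$. Using $\beta(0)$ as a competitor in the definition of $F_\lambda(x)$, and the convexity of $F\circ\beta$, we get
\begin{align*}
F_\lambda(\alpha(t))+F_\lambda(\alpha(-t))-2F_\lambda(x)
&\geq\lambda^{-1}\big(e(t)+e(-t)-2e(0)\big)\\
&\geq\lambda^{-1}t^2\min_{|\tau|\leq t}q(\alpha(\tau),\beta(\tau),\alpha'(\tau)).
\end{align*}
As $t\to0$ the segment $\beta$ shrinks to the point $J_\lambda x$. This proves the claim.

\begin{claim}\label{free}
For every $x\in U\setminus Z$ there is a convex function $w$ on $M$ which is strongly convex near $x$ and satisfies $w\leq f$ on $U$.
\end{claim}

Choose $\lambda,\mu$ with $\nabla f_\lambda(x)\neq\nabla f_\mu(x)$, and put
\[
w=\log\frac{e^{f_\lambda}+e^{f_\mu}}2,\qquad p=\frac{e^{f_\lambda}}{e^{f_\lambda}+e^{f_\mu}}\in(0,1).
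\]
Then $w$ is convex and $w\leq f$ on $U$. Since $f_\lambda$ and $f_\mu$ are $C^1$, the second order Taylor expansion of $(a,b)\mapsto\log(e^a+e^b)$ gives
\[
D^2_-w(v)\geq pQ_\lambda(v)+(1-p)Q_\mu(v)+p(1-p)\langle\nabla f_\lambda-\nabla f_\mu,v\rangle^2 .
\]
Suppose that the right side vanishes for some nonzero $v\in T_xM$. Then both gradients at $x$ are multiples of $v$, and their difference is orthogonal to $v$. So they are equal, contrary to our choice. The right side is therefore positive on the unit vectors at $x$. By continuity it has a positive lower bound on the unit vectors based near $x$, and Lemma \ref{criterion} proves the claim.

\begin{claim}\label{touch}
Assertion $(2)$ of the proposition holds.
\end{claim}

Let $x\in X$ lie over $Z$. Let $\zeta$ be the common value of the gradients $\nabla F_\lambda(x)$, and $s=|\zeta|$. Then $J_\lambda x=\exp_x(-\lambda\zeta)$. Using this point as a competitor for $F_\mu(x)$ gives
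\[
F_\mu(x)\leq F_\lambda(x)+\frac{\lambda^2s^2}2\Big(\frac1\mu-\frac1\lambda\Big).
\]
The same inequality holds with $\lambda$ and $\mu$ exchanged. Together they show that $\lambda\mapsto F_\lambda(x)$ has derivative $-s^2/2$, whence
\begin{equation}\label{linear}
F_\lambda(x)=F(x)-\lambda s^2/2 .
\end{equation}
Along unit speed geodesics, the function $F+d(x,\cdot)^2/(2\lambda)$ remains convex after subtracting $t^2/(2\lambda)$. It is minimal at $J_\lambda x$, so for all $z\in X$,
\begin{equation}\label{support}
F(z)\geq F(x)+\frac{d(J_\lambda x,z)^2-\lambda^2s^2-d(x,z)^2}{2\lambda}.
\end{equation}

If $s=0$, let $\ell_x$ be the constant $F(x)$. If $s>0$, let $\sigma(t)=\exp_x(-t\zeta/s)$ and $\ell_x=F(x)+s\,b_\sigma$. In both cases, letting $\lambda\to\infty$ in \eqref{support} yields
\[
\ell_x\leq F\ \text{ on }X,\qquad \ell_x(x)=F(x).
\]
When $s>0$ we have $J_\lambda x=\sigma(\lambda s)$, and \eqref{linear} gives
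\begin{equation}\label{ray}
F(\sigma(t))=F(x)-st\qquad(t\geq0).
\end{equation}
In particular $s=0$ if $f$ is bounded below.

We show that $\ell_x$ does not depend on $x$. Let $x'$ be another point over $Z$, with corresponding number $s'$. If $s>0$, then \eqref{ray} implies $\ell_{x'}(\sigma(t))\leq F(x)-st$. As $\ell_{x'}$ is $s'$-Lipschitz, it follows that $s'\geq s$. By symmetry $s=s'$ in all cases.

Suppose that $s>0$. The function $\ell_{x'}(\sigma(t))+st$ is convex, nondecreasing and bounded above on $[0,\infty)$, so it is constant. Hence $\sigma$ is asymptotic to the ray defining $\ell_{x'}$, and $\ell_x-\ell_{x'}$ is constant. This difference is also constant when $s=0$. Since both functions lie below $F$ and touch it, the constant is zero.

A deck transformation $T$ satisfies $\ell_{Tx}\circ T=\ell_x$. So the common function $\ell_x$ descends to a function $\ell$ on $M$, and the claim is proved.

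\medskip

It remains to prove (1). By Claim \ref{free} we can cover $U\setminus Z$ by countably many open sets $V_j$, relatively compact in $U$, and find convex functions $w_j\leq f$ which are strongly convex on $V_j$. Choose $C_j>0$ with $w_j>f-C_j$ on $V_j$. Then choose $t_j>0$ with $\sum_jt_j\leq1$ and $\sum_jt_jC_j\leq\eps$, and put
\[
f_*=\Big(1-\sum_jt_j\Big)f+\sum_jt_j\max\{w_j,f-C_j\}.
\]
This function is convex and satisfies $f-\eps\leq f_*\leq f$. On $V_j$ the difference $f_*-t_jw_j$ is convex, so $f_*$ is strongly convex there.
\end{proof}

\begin{center}{\bf Proof of Theorem \ref{negative}.}\end{center}

Only $(3)\Rightarrow(1)$ is left. Take $Z$ and $f_*$ from Proposition \ref{structure}. By (GW) there is a $C^\infty$ function $h_0$ on $U\setminus Z$ with $\Hess h_0>0$ and
\[
f-2\eps\leq h_0\leq f+\eps .
\]
If $Z=\emptyset$, put $h=h_0$. Otherwise take $\ell$ from Proposition \ref{structure}. It is convex, and it is $C^k$ by (3). Define
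\[
h=M_\eps(h_0,\ell+3\eps)\ \text{ on }U\setminus Z,\qquad h=\ell+3\eps\ \text{ on }\{x\in U:f(x)<\ell(x)+\eps\}.
\]
These two open sets cover $U$. On their intersection $h_0<\ell+2\eps$, so the two definitions agree. Thus $h$ is $C^k$ and convex. In both cases $f-2\eps\leq h\leq f+4\eps$, so $h-4\eps$ lies between $f-6\eps$ and $f$. Since $\eps$ is arbitrary, (1) follows. \qed

\begin{center}{\bf Proof of Corollary \ref{cor}.}\end{center}

Busemann functions on Cartan--Hadamard manifolds are $C^2$ \cite[Proposition 3.1]{HI}, which gives the first assertion.

On the universal cover of a closed negatively curved manifold they are $C^\infty$. Indeed, they are signed distances to horospheres, and horospheres are smooth by the stable manifold theorem for the geodesic flow \cite[Chapter 17]{KH}. They are also $C^\infty$ on rank one symmetric spaces, where horospheres are orbits of Lie groups of isometries.

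If $M$ contains a closed geodesic, then $M$ has no Busemann function at all. For such a function $b$ would be constant along the geodesic, whose velocity $v$ would then satisfy $v\perp\nabla b$ and $D^2_-b(v)=0$. This contradicts Claim \ref{gain}, because the Moreau envelope of $b$ is $b-\lambda/2$.

Finally, if $f$ is bounded below, the function $\ell$ in the preceding proof is constant, so $h$ is $C^\infty$. \qed

\section{The orders of smoothness are optimal: two counterexamples}

That horocycles need not be $C^3$ was discovered by Ballmann, Brin and Burns \cite{BBB}. For completeness we give a short construction of this kind.

\begin{example}\label{notC3}
For every $\eps\in(0,1)$ there is a Cartan--Hadamard surface with $-1-\eps\leq K\leq-1$ which carries a $1$-Lipschitz convex function having no $C^3$ convex minorant.
\end{example}
\begin{proof}
By Lemma \ref{rigid} it is enough to produce a Busemann function which is not $C^3$. Fix a nonzero smooth function $\beta:\R\to[0,1]$ supported in $(-1,0)$. For $a\in[0,1]$ let $W_a$ solve
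\[
W''=(1+a\beta)W,\qquad W(t)=e^t\ \text{ for }t\leq-1.
\]
Then $e^{-t}W_a$ lies between $1$ and a constant independent of $a$. As $a\to0$, both $e^{-t}W_a$ and $e^{-t}W_a'$ tend to $1$ uniformly on $\R$. Since $(e^t(W_a'-W_a))'=a\beta e^tW_a$, we have $W_a'/W_a>1$ for $t\geq0$ and $a>0$.

For $j\geq1$ take disjoint closed intervals $I_j\subset(0,1)$ centred at $y_j=2^{-j}$. Take smooth functions $a_j$ supported in the interior of $I_j$, with $0\leq a_j\leq a_j(y_j)=\eps/j$. On $\R^2$ consider
\[
g=dt^2+w(t,y)^2dy^2,\qquad
w(t,y)=\begin{cases}e^{-j}W_{a_j(y)}(t+j)&\text{if }y\in I_j,\\ e^t&\text{otherwise.}\end{cases}
\]
The functions $w$ and $\kappa=w_t/w$ are continuous. Off the axis $y=0$ the metric is smooth, with curvature $-w_{tt}/w\in[-1-\eps,-1]$.

Near a point $(t_0,0)$ we have $w_{tt}=w$, because the $j$-th perturbation of the curvature is located in $\{t<-j\}$. So there
\[
w(t,y)=w(t_0,y)\big(\cosh(t-t_0)+\kappa(t_0,y)\sinh(t-t_0)\big).
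\]
This is the hyperbolic metric in normal coordinates along a curve with continuous speed $w(t_0,\cdot)$ and continuous geodesic curvature $\kappa(t_0,\cdot)$. The normal exponential map of that curve is a $C^1$ isometry from a neighbourhood of $(t_0,0)$ onto an open subset of the hyperbolic plane. We use these maps as charts along the axis. A $C^1$ isometry between smooth metrics is smooth, so we obtain a smooth structure in which $g$ is $C^\infty$. The metric is complete, being bi-Lipschitz to $dt^2+e^{2t}dy^2$.

The function $b=t$ is $1$-Lipschitz and has slope one along the geodesics $y=\text{const}$. The distance between any two of these tends to zero as $t\to-\infty$. Hence $b$ is a Busemann function. Off the axis $\Delta b=\kappa$. The number $c_j=\kappa(0,y_j)-1$ is positive and does not depend on the length of $I_j$, while $\kappa(0,\cdot)=1$ at the endpoints of $I_j$. If we choose $|I_j|\leq c_j/j$, then $\Delta b$ is not Lipschitz near the origin, and $b$ is not $C^3$.
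\end{proof}

\begin{example}\label{notanalytic}
Let $f$ be the distance to a closed half-space $H$ of the hyperbolic space $\mathbb H^d$, $d\geq2$. There is no real analytic convex function $h$ on $\mathbb H^d$ such that $h-f$ is bounded.
\end{example}
\begin{proof}
Such an $h$ would be $1$-Lipschitz, as in the proof of Lemma \ref{rigid}. On each complete geodesic contained in $H$ it would be bounded, hence constant. Two such geodesics with a common ideal endpoint come arbitrarily close to each other, so they give the same constant. Any two such geodesics either share an endpoint or are linked in this way by a third one. These geodesics cover $H$, so $h$ would be constant on $H$, and by analyticity on $\mathbb H^d$. But $f$ is unbounded.
\end{proof}

\section{Convex bodies: proof of Theorem \ref{bodies}}

Let $g\in\G$ and let $C$ be a convex body of $(M,g)$. We first approximate $C$ after a small conformal change of the metric.

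Fix $r_0>0$, smaller than the injectivity radius along $C$, such that $C$ contains the shortest geodesic between any two of its points at distance less than $r_0$. Let $N$ be the compact set of unit vectors $\nu\in T_yM$, $y\in\partial C$, such that
\[
\langle\nu,\exp_y^{-1}z\rangle\leq0\quad\text{for all }z\in C\text{ with }d(y,z)<r_0 .
\]
The inequality is strict when $z$ is an interior point of $C$. Choose a finite set $P$ of interior points of $C$ such that every point of $\partial C$ is within $r_0/2$ of $P$. Lemma \ref{distance} gives a smooth function $\rho$ and a number $m>0$ with $d\rho\geq2m$ on $N$. Multiplying by a cutoff function equal to $1$ near $C$, we may assume that $\rho$ has compact support.

Let $d_C=\dist_g(\cdot,C)$. Suppose that $x\notin C$ is close to $C$, and let $y$ be a point of $C$ nearest to $x$. By the first variation formula, $x=\exp_y(d_C(x)\nu)$ with $\nu\in N$. Let $a$ be the signed distance, increasing in the direction $\nu$, to the local hypersurface $\exp_y(\nu^\perp)$. By compactness of $N$, the function $a$ is smooth on a convex ball about $y$ of uniform radius, with uniform $C^3$ bounds. On this ball $a$ is $1$-Lipschitz, and $a\leq0$ at the points of $C$. Moreover $\Hess_ga=0$ at $y$. Consequently there is a constant $\Lambda$ such that, whenever $d_C(x)$ is small enough, $a\leq d_C$ near $x$ and
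\[
a(x)=d_C(x),\qquad d\rho(\nabla a(x))\geq m,\qquad \Hess_ga(x)\geq-\Lambda d_C(x)\,g .
\]

Apply Lemma \ref{conformal} with $\delta=1$ and $g_\tau=e^{2\tau\rho}g$. For this metric we get
\[
D^2_-(e^{d_C})(v)\geq e^{d_C(x)}\big(\tau m-\tau^2\max|d\rho|^2-\Lambda d_C(x)\big)|v|_g^2,\qquad v\in T_xM.
\]
So for every small $\tau>0$ there is $r_\tau>0$ such that $e^{d_C}-1$ is strongly convex for $g_\tau$ on $V=\{0<d_C<r_\tau\}$. Given $0<\eta<r_\tau/5$, (GW) provides $h\in C^\infty(V)$ with $\Hess_{g_\tau}h>0$ and $|h-(e^{d_C}-1)|\leq\eta$. Take a regular value $c\in(2\eta,3\eta)$ of $h$ and put
\[
D=C\cup\{x\in V:h(x)\leq c\}.
\]
This set contains a neighbourhood of $C$, lies in $\{d_C\leq4\eta\}$, and has boundary $\{h=c\}$. It is therefore a smooth strongly convex body for $g_\tau$. As $\eta\to0$ we have $D\to C$. We also have $\partial D\to\partial C$, because each point of $\partial C$ is a limit of points outside $C$. Finally, $g_\tau\to g$ in $\G$ as $\tau\to0$, since $\rho$ has compact support.

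Now let $(O_i)$ be a countable base for the Hausdorff topology on pairs of nonempty compact subsets of $M$. Let $\mathcal B_i$ be the set of $g\in\G$ which admit a smooth strongly convex body $D$ with $(D,\partial D)\in O_i$. Each $\mathcal B_i$ is open. We have just shown that $g\in\overline{\mathcal B_i}$ whenever $g$ has a convex body $C$ with $(C,\partial C)\in O_i$. Hence every metric in the dense $G_\delta$ set $\G\setminus\bigcup_i\partial\mathcal B_i$ has the required property. \qed

\end{document}
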